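\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\H{{:\!\mathcal H\!:}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\one{{\bf 1}}

\begin{document}

\title{A short proof of the convergence of\\ energy conditional measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli and Luo proved that random point vortices on the torus, given that their Hamiltonian lies in an interval, converge in law to white noise, given that its renormalized energy lies in that interval. We obtain a short self-contained proof by building the vortices out of the white noise. The two energies then become double integrals of the same noise, and they can be compared in mean square. No central limit theorem, tightness argument or regularization of the Green function is needed.
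\end{abstract}

\section{Introduction}

Consider $N$ point vortices on $\T^2=\R^2/\Z^2$ with uniform positions $x_1,\ldots,x_N$ and standard Gaussian intensities $\xi_1,\ldots,\xi_N$, all independent. Their joint law $\lambda_N$ is preserved by the vortex dynamics. The vorticity and the Hamiltonian are
  \begin{equation}\label{vortices}
  \omega_N=\frac1{\sqrt N}\sum_{i=1}^N\xi_i\delta_{x_i},\qquad
  \mathcal H_N=-\frac1{2N}\sum_{i\neq j}\xi_i\xi_j\,G(x_i-x_j).
  \end{equation}
Here $G$ is the zero mean solution of $\Delta G=\delta_0-1$. It is smooth away from the origin, and we set $G(0)=0$. We view $\omega_N$ as a random element of $H^{-1-}(\T^2)=\bigcap_{s>1}H^{-s}(\T^2)$, with the usual metric $\sum_{n\geq1}2^{-n}\big(1\wedge\|u-v\|_{H^{-1-1/n}}\big)$.

Let $\{e_k\}_{k\in\Z^2}$ be the real trigonometric basis of $L^2(\T^2)$: $e_0=1$, and each pair $\pm k\neq0$ labels the two functions $\sqrt2\cos(2\pi k\cdot x)$ and $\sqrt2\sin(2\pi k\cdot x)$. Given independent standard Gaussian variables $\{g_k\}_{k\in\Z^2}$, the white noise and its renormalized energy are
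  \begin{equation}\label{noise}
  \omega=\sum_{k\in\Z^2}g_ke_k,\qquad
  \H=\sum_{k\neq0}c_k(g_k^2-1),\quad\mbox{where } c_k=\frac1{8\pi^2|k|^2}.
  \end{equation}
Both series converge in mean square, the first one in $H^{-s}(\T^2)$ for every $s>1$. The constant mode $g_0$ corresponds to the total circulation $\<\omega_N,1\>$ and does not enter the energy. For real numbers $a<b$, the energy conditional measures on $H^{-1-}(\T^2)$ are
  $$\mu_N^{a,b}=\P\big(\omega_N\in\cdot\ \big|\ \mathcal H_N\in[a,b]\big),\qquad
  \mu^{a,b}=\P\big(\omega\in\cdot\ \big|\ \H\in[a,b]\big).$$
The purpose of this paper is to give a simple proof of the following result \cite[Theorem 1.1]{FL}.

\begin{theorem}[Flandoli--Luo]\label{main-thm}
Let $a<b$. The measure $\mu^{a,b}$ is well defined, and so is $\mu_N^{a,b}$ for all large $N$. As $N\to\infty$, $\mu_N^{a,b}\to\mu^{a,b}$ weakly on $H^{-1-}(\T^2)$.
\end{theorem}

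The proof in \cite{FL} starts from the central limit theorem for $\omega_N$ \cite[Proposition 21]{F} and Skorokhod's representation. It constructs a second version of the renormalized energy by smoothing $G$, identifies it with $\H$, and appeals to Malliavin calculus to show that $\H$ has no atoms. For the analogous limits of canonical ensembles, see \cite{BPP,GR,Gro}.

The shortest earlier route that we know of is to treat $\mathcal H_N$ as a degenerate $U$-statistic and quote the limit theorem for such statistics \cite{DM}, as Grotto \cite{Gro} does for vortices with fixed intensities. The work is then inside that theorem. In its standard proof \cite[Section 5.5.2]{Ser}, one truncates the kernel, applies the central limit theorem to the remaining modes and the law of large numbers to the diagonal terms, and removes the truncation by an estimate uniform in $N$. To reach Theorem \ref{main-thm} one also needs tightness in $H^{-1-}(\T^2)$.

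We avoid these steps by using the fact that the intensities are already Gaussian. Give each position $x_i$ a cell $A_i$ of area $1/N$, and move all the white noise in $A_i$ to $x_i$. The resulting vortices have exactly the law $\lambda_N$. Their Hamiltonian is exactly the double integral of a step function against $\omega$, while $\H$ is the double integral of $-\frac12G$. If the cells are mostly close to their vortices, then the two kernels are close in $L^2$, and hence so are the two energies.

We are not aware of an earlier use of this coupling for point vortices, but its ingredients are known. Double integrals and their formula on step functions are due to It\^o \cite{Ito}. Obtaining a limit law from the $L^2$ convergence of their kernels is a familiar device, see e.g. \cite{Taq}. Grotto and Romito \cite[Section 2.2]{GR} write $\H$ as a double integral and point out the analogy with the Hamiltonian; our coupling turns that analogy into an identity. We choose the cells by sorting the sample, as is done for graph limits in \cite[Theorem 2.14(a)]{BCCZ}, after the classical interlacing of binary digits. No result of these papers is assumed below.

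Section 2 contains two elementary facts about $\H$. In Section 3 we construct the coupling and prove Theorem \ref{main-thm}.

\section{Preliminaries on the renormalized energy}

We first express $\H$ as a double integral, and then show that its law charges every interval but no point. Norms without a subscript are those of $L^2(\T^2)$ or $L^2(\T^2\times\T^2)$. For $\phi\in L^2(\T^2)$ we write $\<\omega,\phi\>=\sum_kg_k\<e_k,\phi\>$. These variables are centered and jointly Gaussian, with $\E[\<\omega,\phi\>\<\omega,\psi\>]=\<\phi,\psi\>$.

\subsection{Representation of $\H$ as a double integral}

Set $h(x,y)=-\frac12G(x-y)$. Since $G(x)=-2\sum_{k\neq0}c_k\cos(2\pi k\cdot x)$ and $\sum c_k^2<\infty$, we have
  \begin{equation}\label{kernel}
  h=\sum_{k\neq0}c_k\,e_k\otimes e_k\quad\mbox{in }L^2(\T^2\times\T^2).
  \end{equation}
The map in the next lemma is It\^o's double integral.

\begin{lemma}\label{lem-ito}
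There is a linear map $I:L^2(\T^2\times\T^2)\to L^2(\P)$ such that, for all $f\in L^2(\T^2\times\T^2)$ and $\phi,\psi\in L^2(\T^2)$,
  $$\E\big[I(f)^2\big]\leq2\|f\|^2,\qquad
  I(\phi\otimes\psi)=\<\omega,\phi\>\<\omega,\psi\>-\<\phi,\psi\>,\qquad I(h)=\H\,.$$
\end{lemma}

\begin{proof}
For a finite sum $f=\sum f_{kl}\,e_k\otimes e_l$, put $I(f)=\sum f_{kl}(g_kg_l-\delta_{kl})$. The covariance of $g_kg_l$ and $g_mg_n$ is $\delta_{km}\delta_{ln}+\delta_{kn}\delta_{lm}$, so
  $$\E\big[I(f)^2\big]=\sum_{k,l}\big(f_{kl}^2+f_{kl}f_{lk}\big)\leq2\|f\|^2,$$
and $I$ extends by continuity. The second assertion holds for basis functions, and both of its sides are continuous bilinear maps into $L^1(\P)$. The third follows by comparing \eqref{kernel} with \eqref{noise}.
\end{proof}

\subsection{The law of $\H$}

As in \cite[Proposition 2.4]{FL}, we split off finitely many modes. The remainder need not be small: it is enough that it is centered.

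\begin{lemma}\label{lem-law}
The probability $\P(\H\in[a,b])$ is zero if $a=b$, and positive if $a<b$.
\end{lemma}

\begin{proof}
Since $\sum c_k=\infty$, there is a finite nonempty set $\Lambda\subset\Z^2\setminus\{0\}$ with $L:=\sum_{k\in\Lambda}c_k>-a$. Write $\H=S-L+R$, where $S=\sum_{k\in\Lambda}c_kg_k^2$ and $R$ is centered and independent of $S$. Each summand of $S$ has a density which is positive on $(0,\infty)$. By convolution, $S$ has such a density $p$ too, and
  $$\P(\H\in[a,b])=\E\int_a^bp(t+L-R)\,\d t.$$
This vanishes if $a=b$. If $a<b$, the integral is positive on the event $\{R\leq0\}$, which has positive probability because $\E R=0$.
\end{proof}

\section{Proof of the main theorem}

Let $x_1,x_2,\ldots$ be independent uniform points of $\T^2$, independent of $\omega$. We begin by giving a cell to each of the first $N$ points.

Identify $\T^2$ with $[0,1)^2$ and define $\sigma:\T^2\to[0,1)$ by interlacing binary digits,
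  $$\sigma(0.u_1u_2\ldots,\ 0.v_1v_2\ldots)=0.u_1v_1u_2v_2\ldots,$$
where no expansion ends in an infinite string of ones. The digits of a uniform point are independent fair bits, so $\sigma$ carries Lebesgue measure to Lebesgue measure. In particular, $\sigma(x_1),\ldots,\sigma(x_N)$ are almost surely distinct. Let $r_i\in\{1,\ldots,N\}$ be the rank of $\sigma(x_i)$ among them in increasing order, and define
  \begin{equation}\label{coupling}
  A_i=\Big\{y\in\T^2:\frac{r_i-1}N\leq\sigma(y)<\frac{r_i}N\Big\},\qquad
  \xi_i=\sqrt N\,\<\omega,\one_{A_i}\>.
  \end{equation}
We omit the dependence on $N$ from the notation. The cells $A_i$ form a fixed partition of $\T^2$ into sets of area $1/N$; only their labels are random.

Given the positions, the functions $\sqrt N\,\one_{A_i}$ are orthonormal, so $\xi_1,\ldots,\xi_N$ are independent standard Gaussian variables. Thus $(x_i,\xi_i)_{i\leq N}$ has the law $\lambda_N$, and from now on $\omega_N$ and $\mathcal H_N$ are defined by \eqref{vortices} with these intensities. Let $T_N:\T^2\to\T^2$ be the map equal to $x_i$ on $A_i$.

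\begin{lemma}\label{lem-cells}
Almost surely, $T_N(y)\to y$ for almost every $y\in\T^2$.
\end{lemma}

\begin{proof}
Let $F_N$ be the empirical distribution function of $\sigma(x_1),\ldots,\sigma(x_N)$. Since $r_i/N=F_N(\sigma(x_i))$, we have for every $y$
  $$|\sigma(T_N(y))-\sigma(y)|\leq\sup_{0\leq t\leq1}|F_N(t)-t|+\frac1N.$$
The supremum tends to zero almost surely, by the Glivenko--Cantelli theorem. If $\sigma(y)$ is not a dyadic rational, each binary digit of $\sigma(T_N(y))$ therefore agrees with that of $\sigma(y)$ for large $N$. These are the digits of the coordinates of $T_N(y)$ and $y$, so $T_N(y)\to y$.
\end{proof}

Next we compare the vortices with the noise from which they were built.

\begin{proposition}\label{prop-coupling}
For every $s>1$,
  $$\lim_{N\to\infty}\E\|\omega_N-\omega\|_{H^{-s}}^2=0,\qquad
  \lim_{N\to\infty}\E\big[(\mathcal H_N-\H)^2\big]=0.$$
\end{proposition}

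\begin{proof}
In both expectations we first integrate over $\omega$, keeping the positions fixed. By \eqref{coupling}, $\<\omega_N,e_k\>=\sum_ie_k(x_i)\<\omega,\one_{A_i}\>=\<\omega,e_k\circ T_N\>$. Hence
  $$\E\|\omega_N-\omega\|_{H^{-s}}^2=\sum_{k\in\Z^2}(1+|k|^2)^{-s}\,\E\|e_k\circ T_N-e_k\|^2.$$
The weights are summable and $|e_k|\leq\sqrt2$, so this tends to zero by Lemma \ref{lem-cells} and dominated convergence.

For the energy, consider the step function
  $$h_N(y,z)=h(T_N(y),T_N(z))=\sum_{i\neq j}h(x_i,x_j)\,\one_{A_i}(y)\one_{A_j}(z);$$
there are no terms with $i=j$ because $G(0)=0$. As the cells are disjoint, Lemma \ref{lem-ito} gives $I(\one_{A_i}\otimes\one_{A_j})=\xi_i\xi_j/N$ for $i\neq j$. Thus $\mathcal H_N=I(h_N)$, and by the same lemma,
  $$\E\big[(\mathcal H_N-\H)^2\big]\leq2\,\E\|h_N-h\|^2.$$
We finish with the usual argument for F.~Riesz's criterion of norm convergence. Since the positions are independent and uniform,
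  $$\E\|h_N\|^2=\frac1{N^2}\sum_{i\neq j}\E\big[h(x_i,x_j)^2\big]\leq\|h\|^2,$$
and the parallelogram law yields
  $$\E\|h_N-h\|^2\leq4\|h\|^2-\E\|h_N+h\|^2.$$
The kernel $h$ is continuous off the diagonal, so by Lemma \ref{lem-cells}, almost surely $h_N\to h$ almost everywhere. Fatou's lemma gives $\liminf_N\E\|h_N+h\|^2\geq4\|h\|^2$, whence $\E\|h_N-h\|^2\to0$.
\end{proof}

It only remains to condition on the energy.

\begin{proof}[Proof of Theorem \ref{main-thm}]
By Proposition \ref{prop-coupling}, $(\omega_N,\mathcal H_N)\to(\omega,\H)$ in probability in $H^{-1-}(\T^2)\times\R$. Let $\Phi:H^{-1-}(\T^2)\to\R$ be bounded and continuous. The function $(u,t)\mapsto\Phi(u)\one_{[a,b]}(t)$ is continuous wherever $t\notin\{a,b\}$, and $\P(\H\in\{a,b\})=0$ by Lemma \ref{lem-law}. By bounded convergence,
  $$\lim_{N\to\infty}\E\big[\Phi(\omega_N)\one_{[a,b]}(\mathcal H_N)\big]=\E\big[\Phi(\omega)\one_{[a,b]}(\H)\big].$$
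For $\Phi=1$ this says that $\P(\mathcal H_N\in[a,b])\to\P(\H\in[a,b])$, and the limit is positive by Lemma \ref{lem-law}. So the conditional measures are well defined as claimed. Dividing the first limit by the second, we obtain $\int\Phi\,\d\mu_N^{a,b}\to\int\Phi\,\d\mu^{a,b}$.
\end{proof}

\begin{remark}
The coupling \eqref{coupling} requires Gaussian intensities, which is the setting of \cite{FL}. For other intensities, such as the signs $\pm1$ considered in \cite{BPP,GR}, it does not replace the central limit theorem.
\end{remark}

\end{document}
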